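\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vF}{\mathcal{F}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\NH}{\mathbf{NH}}
\newcommand{\Slide}{\mathrm{Slide}}
\newcommand{\Sew}{\mathrm{Sew}}
\newcommand{\reg}{\mathbf{r}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Sliding Conditions via a Maximum Principle]{Regularizations of Transition Type: Sliding Conditions via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Panazzolo and da Silva which locates the sliding region of a regularized discontinuous 1-foliation in terms of the zeros of its height function. No invariant manifold theory is used. The invariant hypersurfaces are obtained as limits of a flat graph carried by the flow, and a single differential inequality gives both their existence and their regularity.
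\end{abstract}

\maketitle

\section{Introduction}\label{s0}

A piecewise smooth 1-foliation $\vF$ on a manifold $M$, discontinuous along a smooth hypersurface $\Sigma$, is described near a point of $\Sigma=\{y=0\}$ by two smooth vector fields: $X_+$, to be followed where $y>0$, and $X_-$, to be followed where $y<0$. In Filippov's theory \cite{AF}, orbits cross $\Sigma$ where the two fields point to the same side (\emph{sewing}) and travel inside $\Sigma$ where they point to opposite sides (\emph{sliding}).

\medskip

Sotomayor and Teixeira \cite{ST} replaced the jump by a monotone interpolation in the layer $|y|\le\eps$. Buzzi, da Silva and Teixeira \cite{BPT} observed that, in the variable $t=y/\eps$, the resulting family $X_\eps$ is a singular perturbation problem
\begin{equation}\label{sp}
x'=\eps\,\beta(x,t,\eps),\qquad t'=\alpha(x,t,\eps).
\end{equation}
Nonlinear interpolations are treated in \cite{NJ}, and convolutions in \cite{BPS}.

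\medskip

Panazzolo and da Silva \cite{PS} allow an arbitrary transition function. They call a point of $\Sigma$ sliding for such a regularization $\vF^\reg$ when, near that point, $\Sigma$ is a limit of invariant manifolds of $X_\eps$. Their main result \cite[Theorem 4.2]{PS} is
\begin{equation}\label{inclusions}
\pi(\NH^\reg)\subset\Slide(\vF^\reg)\subset\pi(\vZ^\reg).
\end{equation}
Here $\vZ^\reg$ is the zero set of $\alpha(x,t,0)$, the set $\NH^\reg$ consists of the zeros which are simple in $t$, and $\pi(x,t)=x$. Their proof first extends the regularization to a blown-up manifold, covered by three charts. The left inclusion is then deduced from Fenichel's theorem \cite{F}, which carries the analytic difficulty, and the right one from a sewing criterion checked chart by chart. The later treatments known to us either quote \eqref{inclusions}, as in \cite{PRS}, or rest on the same theory, as in \cite{MS}.

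\medskip

Invariant manifold theorems are usually proved in two stages. A Lipschitz graph is found by a contraction, by Schauder's theorem \cite{BB}, or by cones and Wa\.zewski's principle \cite{J,Y}. Further arguments then show that it is $C^1$, and that it is $C^k$. For \eqref{inclusions} much less is needed. There is only one fast variable, so up to reversing time it is attracting. We let the flow carry a flat graph. At each finite time this graph is $C^\infty$, so we may differentiate its equation freely, and all the derivatives obey one and the same damped equation. They stay bounded, and the graph comes to rest. Beyond calculus and the existence of flows, we use only the Arzel\`a--Ascoli theorem and the fact that a covering of degree one is bijective.

\medskip

The ingredients have a history. Carrying a graph by the dynamics is Hadamard's idea \cite{H}; for limits of flat graphs in continuous time see \cite{MPS}. The evolution equation \eqref{evolution} below is used to compute slow manifolds in chemical kinetics \cite{DS,GK}. The closest antecedent of our estimate is the work of Sacker \cite{S}, who bounds derivatives by the maximum principle for an elliptic regularization of the stationary equation, within an iteration scheme. Obtaining regularity from uniform bounds on approximations is also the device of Lanford \cite{L}. Our Lemma \ref{lemma-graph} is a special case of Fenichel's theorem, and we claim no novelty for its statement. The contribution is a complete proof of \eqref{inclusions} in which these ideas are combined so that no fixed point theorem, iteration scheme or separate smoothness argument remains.

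\medskip

We prove the following.

\begin{itemize}
\item The inclusions \eqref{inclusions} hold in every dimension and for every transition function. The invariant manifolds are hypersurfaces of any prescribed finite class $C^k$, as with Fenichel's theorem. See \textit{Theorem \ref{theorem-slide}}.
\item The sewing criterion of \cite{PS} comes out of the same proof. See \textit{Theorem \ref{theorem-sew}}.
\item The regularity cannot be improved: with $C^\infty$ manifolds the left inclusion would be false. See \textit{Example \ref{example-resonance}}.
\end{itemize}

Section \ref{s1} fixes the definitions. Sections \ref{s2} and \ref{s3} contain the whole proof. Section \ref{s4}, which the proof does not use, explains by two examples how the definition of sliding has to be read.

\section{Regularizations and sliding regions}\label{s1}

\subsection{Regularizations of transition type}
All the statements are local. Let $\vF^\reg$ be a regularization of transition type of $\vF$. By its definition \cite[Section 3.1]{PS}, each $p\in\Sigma$ is the origin of coordinates $(x,y)\in\R^m\times\R$ in which $\Sigma=\{y=0\}$ and $\vF^\reg_\eps$ is generated, for $\eps>0$, by
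\[
X_\eps=\frac{1+\psi(x,y/\eps)}{2}\,X_+ +\frac{1-\psi(x,y/\eps)}{2}\,X_- .
\]
The fields $X_\pm$ are $C^\infty$ near $p$. The \emph{transition function} $\psi(x,t)$ is $C^\infty$ and equals $\pm1$ for $\pm t\ge1$.\footnote{In \cite{PS}, $M$ may have corners. If $p\in\partial M$, extend the data to an open subset of $\R^{m+1}$ and restrict to $M$ the graphs and coordinates constructed below. For the right inclusion in \eqref{inclusions} it suffices to treat $p\notin\partial M$, because $\Slide(\vF^\reg)\setminus\pi(\vZ^\reg)$ is open in $\Sigma$.} Thus $X_\eps$ is a system
\begin{equation}\label{system}
\dot x=b(x,y,y/\eps),\qquad \dot y=a(x,y,y/\eps),
\end{equation}
where $a(x,y,t)$ and $b(x,y,t)$ are $C^\infty$, and are independent of $t$ on each of the half-lines $t\ge1$ and $t\le-1$. Nothing else about $X_\eps$ will be used.

The \emph{height function} is
\[
h^\reg(x,t)=\Big(\psi(x,t)\,\mathcal L_{X_+-X_-}(y)+\mathcal L_{X_++X_-}(y)\Big)\Big|_{y=0}=2\,a(x,0,t).
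\]
It determines the subsets
\[
\vZ^\reg=\{h^\reg=0\},\qquad \NH^\reg=\{h^\reg=0,\ \partial_t h^\reg\ne0\}
\]
of $\Sigma\times\R$. We write $\pi:\Sigma\times\R\to\Sigma$ for the projection.

\subsection{Sliding regions}
We say that $p$ is a \emph{point of sliding}, and write $p\in\Slide(\vF^\reg)$, if there are an open neighborhood $U$ of $p$ and smooth closed submanifolds $S_\eps$ of $U$, defined for all small $\eps>0$, with two properties.
\begin{enumerate}[1.]
\item $S_\eps$ is invariant, that is, it is a union of orbits of $X_\eps|_U$.
\item $S_\eps$ tends to $\Sigma$ in the Hausdorff sense on each compact set $K\subset U$:
\[
\sup_{q\in S_\eps\cap K}\dist(q,\Sigma)\to0,\qquad
\sup_{q\in\Sigma\cap K}\dist(q,S_\eps)\to0\qquad(\eps\to0),
\]
with the convention $\sup\emptyset=0$.
\end{enumerate}
Here \emph{smooth} means that, for every finite $k$, the manifold $S_\eps$ is $C^k$ as soon as $\eps$ is small enough.

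\begin{remark}\label{remark-reading}
This is the definition of \cite[Section 3.3]{PS}, with two points made explicit. First, the class of differentiability is not specified there, and we take the one that Fenichel's theorem provides. Second, condition 2 is written there as $S_\eps\cap K\to\Sigma\cap K$ in the Hausdorff metric on compact sets. This presupposes that $S_\eps$ is closed in $U$. Our graphs satisfy it for every coordinate box $K$ centered on $\Sigma$, but it cannot be meant for sets such as $K=\{p\}$.

On both points, our reading is the one that the proof in \cite{PS} establishes, and the stricter reading makes the left inclusion in \eqref{inclusions} false (Section \ref{s4}). Our proof of the right inclusion works for arbitrary invariant sets, so it is valid under all these readings.
\end{remark}

\section{Invariant graphs via the maximum principle}\label{s2}

Let $\T=(\R/2\pi\Z)^m$ and $I=[t_-,t_+]$. Consider system \eqref{sp}, where $\alpha$ and $\beta$ are $C^\infty$ on $\T\times I\times[0,\eps_0]$, with values in $\R$ and $\R^m$. Assume that, for some constant $c>0$,
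\begin{equation}\label{hyp}
\alpha|_{t=t_-}>0,\qquad \alpha|_{t=t_+}<0,\qquad \partial_t\alpha\le-c .
\end{equation}
Time is denoted by $s$. The symbols $\nabla$ and $\partial^\gamma$ refer to derivatives in $x$.

\begin{lemma}\label{lemma-graph}
For all small $\eps>0$, system \eqref{sp} has an invariant graph $t=w_\eps(x)$, with $w_\eps:\T\to I$. For each $k\ge1$ there is $\eps_k>0$ such that $w_\eps$ is $C^k$ when $\eps\le\eps_k$.
\end{lemma}

\begin{proof}
Fix $k$ and an interior point $t_0$ of $I$. By \eqref{hyp}, the solution $(g_s(\xi),\tau_s(\xi))$ starting at $(\xi,t_0)$ stays in $\T\times I$ for all $s\ge0$. Since $g_0$ is the identity and diffeomorphisms of $\T$ form a $C^1$-open set, there is a maximal interval $[0,s^*)$ on which $g_s$ is a diffeomorphism. On this interval, the flow carries $\T\times\{t_0\}$ to the graph of the $C^\infty$ function $u(s,\cdot)=\tau_s\circ g_s^{-1}$. Differentiating $u(s,g_s(\xi))=\tau_s(\xi)$ in $s$ gives
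\begin{equation}\label{evolution}
\partial_su+\eps\,\beta(x,u,\eps)\cdot\nabla u=\alpha(x,u,\eps),\qquad u(0,\cdot)=t_0 .
\end{equation}
Let $D=\partial_s+\eps\,\beta(x,u,\eps)\cdot\nabla$ be the derivative along the curves $s\mapsto(s,g_s(\xi))$.

\medskip

\emph{The derivatives stay bounded.} Apply $\partial^\gamma$ to \eqref{evolution}, where $j=|\gamma|$ lies between $1$ and $k+1$. By the chain rule,
\begin{equation}\label{derivatives}
D\,\partial^\gamma u=(\partial_t\alpha)\,\partial^\gamma u+P_\gamma+\eps\,Q_\gamma ,
\end{equation}
where
\[
P_\gamma=\partial^\gamma\big[\alpha(x,u,\eps)\big]-(\partial_t\alpha)\,\partial^\gamma u,\qquad
Q_\gamma=\beta\cdot\nabla\partial^\gamma u-\partial^\gamma\big[\beta(x,u,\eps)\cdot\nabla u\big].
\]
In both expressions the terms of top order cancel. So $P_\gamma$ is a polynomial in the $x$-derivatives of $u$ of orders $1,\dots,j-1$, and $Q_\gamma$ is a polynomial in those of orders $1,\dots,j$. The coefficients are constant multiples of derivatives of $\alpha$ and $\beta$, evaluated in the compact set $\T\times I\times[0,\eps_0]$. They are therefore bounded independently of $s$ and $\eps$.

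Choose $C_1,\dots,C_{k+1}$, in this order, so large that
\[
|P_\gamma|\le c\,C_j-2\qquad(|\gamma|=j)
\]
wherever the derivatives of $u$ of each order $1\le i<j$ are bounded by $C_i$. Then choose $\eps_k\le\eps_0$ so small that, for $\eps\le\eps_k$,
\[
\eps\,|Q_\gamma|\le1\quad(1\le|\gamma|\le k+1),\qquad \eps\,|\partial_t\beta\cdot\nabla u|\le c/2
\]
wherever the derivatives of each order $1\le i\le k+1$ are bounded by $C_i$. Fix $\eps\le\eps_k$. We claim that, on $[0,s^*)\times\T$,
\begin{equation}\label{bounds}
|\partial^\gamma u|<C_{|\gamma|}\qquad(1\le|\gamma|\le k+1).
\end{equation}
These derivatives vanish at $s=0$. If the claim fails, then by compactness there is a first time at which $\pm\partial^\gamma u=C_j$ at some point, for some sign and some $\gamma$ of order $j\le k+1$. At that point $\pm D\,\partial^\gamma u\ge0$, because $\pm\partial^\gamma u$ was smaller at all earlier times. But \eqref{derivatives} gives
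\[
\pm D\,\partial^\gamma u\le-c\,C_j+(c\,C_j-2)+1<0 .
\]
This contradiction proves \eqref{bounds}.

\medskip

\emph{The graph never folds.} Suppose that $s^*<\infty$. By \eqref{bounds},
\[
|d\tau_s(v)|=|\nabla u\cdot dg_s(v)|\le\sqrt m\,C_1\,|dg_s(v)|
\]
for every tangent vector $v$ and every $s<s^*$. The inequality between the outer terms persists at $s^*$. Since the flow acts by local diffeomorphisms, $(g_{s^*},\tau_{s^*})$ is an immersion, and so $dg_{s^*}$ is injective. Thus $g_{s^*}:\T\to\T$ is a covering. It is homotopic to the identity, so it has degree one and is a diffeomorphism. This contradicts the maximality of $[0,s^*)$. Hence $s^*=\infty$.

\medskip

\emph{The graph comes to rest.} Differentiating \eqref{evolution} in $s$ gives
\[
D\,\partial_su=\big(\partial_t\alpha-\eps\,\partial_t\beta\cdot\nabla u\big)\,\partial_su .
\]
The factor in parentheses is at most $-c/2$, so $|\partial_su|\le e^{-cs/2}\max|\alpha|$. Therefore $u(s,\cdot)$ converges uniformly, as $s\to\infty$, to a function $w_\eps:\T\to I$, which does not depend on $k$. By \eqref{bounds} and the Arzel\`a--Ascoli theorem, $w_\eps$ is $C^k$ and the convergence holds in $C^k$. In the limit, \eqref{evolution} becomes
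\[
\eps\,\beta(x,w_\eps,\eps)\cdot\nabla w_\eps=\alpha(x,w_\eps,\eps).
\]
So each solution of $x'=\eps\beta(x,w_\eps(x),\eps)$ lifts to a solution of \eqref{sp} lying in the graph of $w_\eps$. By uniqueness of solutions, this graph is invariant.
\end{proof}

\section{Regularizations of transition type: conditions for sliding and sewing}\label{s3}

We return to system \eqref{system} and prove the main result.

\begin{theorem}[{Panazzolo--da Silva \cite[Theorem 4.2]{PS}}]\label{theorem-slide}
Let $\vF$ be a piecewise smooth 1-foliation whose discontinuity locus $\Sigma$ is a smooth hypersurface. Every regularization of transition type $\vF^\reg$ of $\vF$ satisfies
\[
\pi(\NH^\reg)\subset\Slide(\vF^\reg)\subset\pi(\vZ^\reg).
\]
Near a point of $\pi(\NH^\reg)$, the manifolds $S_\eps$ can be taken to be graphs over $\Sigma$ contained in the layer $|y|<\eps$.
\end{theorem}

\begin{proof}
Let $p\in\pi(\NH^\reg)$. Then $a(0,0,t_0)=0$ and $\partial_ta(0,0,t_0)\ne0$ for some $t_0$, which necessarily lies in $(-1,1)$. Reversing time does not change the invariant sets, so we may assume that $\partial_ta(0,0,t_0)<0$. The substitution $y=\eps t$ turns $\eps X_\eps$ into system \eqref{sp}, with
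\[
\alpha(x,t,\eps)=a(x,\eps t,t),\qquad \beta(x,t,\eps)=b(x,\eps t,t).
\]
Choose a small interval $I\subset(-1,1)$ around $t_0$, and then small numbers $c,\delta,\eps_0>0$, so that \eqref{hyp} holds for $x\in[-\delta,\delta]^m$, $t\in I$ and $|\eps|\le\eps_0$. Let $\rho:\R\to[-\delta,\delta]$ be a $2\pi$-periodic $C^\infty$ function which is the identity on some interval $(-\eta,\eta)$. Replace each $x_i$ by $\rho(x_i)$ in $\alpha$ and $\beta$. The system is unchanged for $x\in(-\eta,\eta)^m$, and Lemma \ref{lemma-graph} now applies to it.

Put $U=(-\eta,\eta)^{m+1}$, with $\eta$ small enough for $U$ to lie in the chart, and
\[
S_\eps=\{(x,y)\in U:\ y=\eps\,w_\eps(x)\}.
\]
For small $\eps$ this is a closed hypersurface of $U$, invariant under $X_\eps|_U$, and it is $C^k$ when $\eps\le\eps_k$. It is a graph over $\Sigma\cap U$ of height less than $\eps$, so it tends to $\Sigma$. Hence $p\in\Slide(\vF^\reg)$.

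\medskip

Now let $p\notin\pi(\vZ^\reg)$, so that $a(0,0,t)\ne0$ for all $t$. The functions $a$ and $b$ are determined by their values for $t$ in the compact interval $[-1,1]$. Hence there are a neighborhood $N$ of $p$ and a constant $L>0$ such that $a\ne0$ and $|b|\le L|a|$ on $N\times\R$. For every $\eps>0$, the orbits of $X_\eps$ in $N$ are thus parametrized by $y$, and satisfy
\begin{equation}\label{slope}
|dx/dy|\le L .
\end{equation}
Suppose that $p$ is a point of sliding, with data $U$ and $S_\eps$. Choose $\delta>0$ such that
\[
K=\{|x|\le3L\delta,\ |y|\le\delta\}\subset U\cap N .
\]
For all small $\eps$, the set $S_\eps$ contains a point with $|x|<L\delta$ and $|y|<\delta$. By \eqref{slope}, the orbit of this point reaches $y=\delta$ without leaving $K$. So $S_\eps\cap K$ contains a point at distance $\delta$ from $\Sigma$ for all small $\eps$, which contradicts condition 2. Hence $p\notin\Slide(\vF^\reg)$.
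\end{proof}

The bound \eqref{slope} also describes the flow away from $\pi(\vZ^\reg)$. We call $p$ a \emph{point of sewing}, and write $p\in\Sew(\vF^\reg)$, if it has a fixed neighborhood on which, for each small $\eps>0$, there are coordinates such that $\Sigma=\{y=0\}$ and $\partial/\partial y$ generates $\vF^\reg_\eps$. These coordinates depend on $\eps$, as do the flow boxes in \cite{PS}.

\begin{theorem}[{\cite[Theorem 4.3]{PS}}]\label{theorem-sew}
Under the same hypotheses, $\Sigma\setminus\pi(\vZ^\reg)\subset\Sew(\vF^\reg)$.
\end{theorem}

\begin{proof}
Take $N$ and $L$ as above, and a set $V=\{|x|+L|y|<\delta\}$ with closure in $N$. By \eqref{slope}, the function $|x|+L|y|$ does not increase when an orbit is followed towards $\Sigma$. So the orbit through $(x,y)\in V$ meets $\Sigma$ inside $V$, at a point $(\xi_\eps(x,y),0)$. By smooth dependence on initial conditions, $(\xi_\eps,y)$ are coordinates on $V$, and in them $X_\eps=a\,\partial/\partial y$. If $a<0$, replace $y$ by $-y$.
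\end{proof}

\begin{remark}
Fenichel's theorem gives graphs which are jointly $C^k$ in $(x,\eps)$, up to $\eps=0$. Theorem \ref{theorem-slide} does not ask for this, but it too follows from Lemma \ref{lemma-graph}. Add a slow variable $\sigma\in\R/2\pi\Z$ with $\sigma'=0$, substitute $\eps=\mu\sin\sigma$, and apply the lemma with $\mu$ as the small parameter. For one fixed small $\mu>0$ we get an invariant graph which is $C^k$ in $(x,\sigma)$, and $(x,\eps)$ are coordinates near $\sigma=0$.
\end{remark}

\section{Two examples on the definition of sliding}\label{s4}

The following examples justify Remark \ref{remark-reading}. In both, $M=\R^2$ and $\psi=\psi(t)$ satisfies $\psi'>0$ on $(-1,1)$.

\begin{example}\label{example-thin}
One cannot require $S_\eps\cap K\to\Sigma\cap K$ for every compact set $K$. Take $\psi(0)<0$ and
\[
X_\eps=\frac{\partial}{\partial x}-\psi\Big(\frac y\eps\Big)\frac{\partial}{\partial y},
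\]
which regularizes $\partial/\partial x-\sgn(y)\,\partial/\partial y$. Here $h^\reg=-2\psi$, so $\pi(\NH^\reg)=\Sigma$. The choice $K=\{0\}$ would force $0\in S_\eps$ for small $\eps$. Since $\dot y\ge|\psi(0)|$ on $\{y\le0\}$, the backward orbit of $0$ meets the segment
\[
K'=\{y=-\delta,\ |x|\le\delta/|\psi(0)|\},
\]
and it does so inside $U$ if $\delta$ is small. Thus $S_\eps\cap K'\ne\emptyset$ for all small $\eps$, whereas $\Sigma\cap K'=\emptyset$.
\end{example}

\begin{example}\label{example-resonance}
One cannot require the manifolds $S_\eps$ to be $C^\infty$, whatever their dimension. The obstruction is a resonance, of the kind known for center manifolds \cite{vS}. Take $\psi(t)=t$ near $0$ and
\[
X_\eps=-x\frac{\partial}{\partial x}+\Big(e^x-1-\psi\Big(\frac y\eps\Big)\Big)\frac{\partial}{\partial y},
\]
which regularizes the field obtained by writing $\sgn(y)$ in place of $\psi(y/\eps)$. The origin lies in $\pi(\NH^\reg)$. Suppose that closed $C^\infty$ submanifolds $S_\eps$ of a neighborhood $U$ of the origin satisfy conditions 1 and 2.

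Fix $K=[-\delta,\delta]^2\subset U$ with $e^\delta<2$, and let $\eps=1/l$, where $l$ is a large integer. Every forward orbit starting in $K$ stays in $K$ and tends to the origin. By condition 2, $S_\eps$ contains such an orbit with $x\ne0$. Being closed, it contains the origin, and it has positive dimension there. It cannot contain a neighborhood of the origin, for by invariance it would then contain $K$, against condition 2. So $S_\eps$ is a curve near the origin, where the system reads
\[
\dot x=-x,\qquad \dot y=e^x-1-l\,y .
\]
Along the chosen orbit, $x=x_0e^{-s}$ and, since $l\ge2$, $y=O(e^{-s})$. Hence the tangent to $S_\eps$ at the origin is not vertical, and $S_\eps$ is locally the graph of a $C^\infty$ function $y=f(x)$. Invariance means that
\[
l\,f(x)-x\,f'(x)=e^x-1 .
\]
Differentiating $l$ times at $x=0$ gives $0=1$, a contradiction.
\end{example}

\end{document}
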